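\documentclass[12pt]{amsart}
\usepackage{amssymb,times,fullpage}
\newtheorem{theorem}{Theorem}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\FF}{\mathcal{F}}
\newcommand{\GG}{\mathcal{G}}
\newcommand{\bZ}{\mathbb{Z}}
\newcommand{\bR}{\mathbb{R}}
\newcommand{\Diff}{\operatorname{Diff}}

\begin{document}

\title{Elementary constructions of symplectic pairs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give short proofs of the two existence theorems of Bande and Kotschick
for symplectic pairs in dimension four. One formula on a mapping torus
produces integral symplectic pairs on all oriented $T^{2}$-bundles over
$T^{2}$, with no use of their classification or of Thurston geometries.
One Dehn twist produces a symplectic pair whose foliations are neither
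Riemannian nor geodesible, with no use of characteristic classes.
\end{abstract}

\maketitle

\section{Introduction}

Two non-zero closed two-forms $\omega_{1}$, $\omega_{2}$ of constant rank
are called a symplectic pair if their kernel foliations are complementary
and each form is symplectic along the kernel of the other. The pair is
integral if both forms have integer periods. Bande and Kotschick~\cite{BK}
studied these structures, and observed that a connection with curvature
$\omega_{i}$ turns an integral pair into a contact-symplectic or contact
pair on a bundle over the given manifold. That step is immediate from the
definitions. The work lies in finding symplectic pairs, and~\cite{BK}
contains two existence theorems in dimension four whose proofs depend on a
good deal of other material. In this paper we prove both of them directly.

The first, \cite[Theorem~18]{BK}, provides an integral symplectic pair on
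each oriented $T^{2}$-bundle over $T^{2}$. The original proof goes through
the eight families in the classification of Sakamoto and
Fukuhara~\cite{SF}. It uses their Thurston geometries as determined by
Ue~\cite{Ue}, the classification of flat four-manifolds, and invariant
forms calculated by Geiges~\cite{Geiges}. We know of no other proof, and
the recent application by Nguyen~\cite{Nguyen} works with the same list.
Kahn's criterion~\cite{Kahn} for the existence of a fiberwise symplectic
closed form needs no list, but produces such a form only if the Euler class
is torsion. Our argument is to regard the total space as the mapping torus
of an affine map of a flat three-manifold. This map preserves a constant
two-form, and that is one half of the pair. The other half is obtained by
summing the translates of a compactly supported form.

The second theorem, \cite[Theorem~17]{BK}, says that the two foliations of
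a symplectic pair on a closed four-manifold can simultaneously fail to be
Riemannian and fail to be geodesible. The original proof takes a Gompf
sum~\cite{Gompf} of the foliated surface bundles of non-zero signature
found by Kotschick and Morita~\cite{KM}, and then applies Pasternack's
vanishing theorem~\cite{P} and the structure theory of Cairns and
Ghys~\cite{CG}. Here too we know of no other proof. We write down an
explicit example, for which all four assertions follow from the fact that a
Dehn twist is not homotopic to an isometry.

Section~\ref{s:ex} contains the two constructions. The theorem on torus
bundles is proved in Section~\ref{s:torus}, and the theorem on metrics in
Section~\ref{s:metric}. No result of~\cite{BK} is used. Apart from
textbook material, the only input is the homotopy type of $\Diff(T^{2})$,
which is also the starting point of the classification of torus bundles.

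\section{Constructions of symplectic pairs}\label{s:ex}

On a four-manifold, two closed two-forms are a symplectic pair as soon as
\begin{equation}\label{eq:pair}
\omega_{1}\wedge\omega_{1}=0 \ , \qquad \omega_{2}\wedge\omega_{2}=0 \ ,
\qquad \omega_{1}\wedge\omega_{2} \ \text{ vanishes nowhere.}
\end{equation}
Indeed, the first two conditions say that at each point $\omega_{i}$ is a
product of two covectors, and the third says that these four covectors form
a basis.

\subsection{Mapping tori of three-manifolds}\label{ss:tori}

Let $N$ be a closed oriented three-manifold and $\varphi$ an
orientation-preserving diffeomorphism of $N$. The mapping torus
$M_{\varphi}$ is the quotient of $\bR\times N$ by
$a(s,p)=(s+1,\varphi(p))$.

\begin{proposition}\label{p:torus}
Suppose that $N$ carries a closed two-form $\Omega$ and a closed one-form
$\beta$ with $\varphi^{*}\Omega=\Omega$ and $\beta\wedge\Omega>0$. Then
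$M_{\varphi}$ has a symplectic pair $(\omega_{1},\omega_{2})$ in which
$\omega_{1}$ is induced by $\Omega$. If $[\beta]$ is integral, then so is
$[\omega_{2}]$.
\end{proposition}

Note that no invariance is required of $\beta$, nor of its cohomology class.

\begin{proof}
Take a compactly supported smooth function $\rho\geq 0$ on $\bR$ which is
positive on $[0,1]$ and has integral $1$. On $\bR\times N$ set
$$
\omega_{1}=\Omega \ , \qquad
\omega_{2}=\sum_{k\in\bZ}(a^{k})^{*}\bigl(\rho(s)\,ds\wedge\beta\bigr)
= ds\wedge\sum_{k\in\bZ}\rho(s+k)\,(\varphi^{k})^{*}\beta \ .
$$
The sum is locally finite. Both forms are closed and $a$-invariant, so they
descend to $M_{\varphi}$. Their squares vanish, because $\omega_{1}$ comes
from a three-manifold and $\omega_{2}$ is divisible by $ds$. As $\Omega$ is
$\varphi$-invariant,
$$
\omega_{1}\wedge\omega_{2}
=\sum_{k\in\bZ}\rho(s+k)\,ds\wedge(\varphi^{k})^{*}(\beta\wedge\Omega)>0 \ .
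$$
Thus~\eqref{eq:pair} holds.

Now let $[\beta]$ be integral, and let $\eta$ be any closed two-form on
$M_{\varphi}$ with integral class. Unfolding the sum gives
$$
\int_{M_{\varphi}}\omega_{2}\wedge\eta
=\int_{\bR\times N}\rho(s)\,ds\wedge\beta\wedge\eta
=\int_{\{0\}\times N}\beta\wedge\eta\ \in\ \bZ \ ,
$$
since the integral of $\beta\wedge\eta$ over $\{s\}\times N$ does not
depend on $s$. By Poincar\'e duality $[\omega_{2}]$ is integral.
\end{proof}

\begin{remark}
This construction is in the spirit of Thurston's~\cite{Th}, and of the
symplectic forms on circle bundles over fibered three-manifolds
in~\cite{FGM,BL}. Torus bundles over the torus are treated as
four-dimensional mapping tori by Li and Ni~\cite{LN}, who appeal
to~\cite{Geiges} for the existence of symplectic forms on them.
\end{remark}

\subsection{A twisted product of surfaces}\label{ss:twist}

Let $\Sigma$ be a closed oriented surface of genus two with an area form
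$\sigma$. Cut it into two one-holed tori, and choose non-separating simple
closed curves $\gamma$ in the first and $c$ in the second. Let
$h\colon\Sigma\to\bR/\bZ$ be a smooth map which has degree one on $\gamma$
and is constant on the second one-holed torus. Let $\tau$ be a Dehn twist
supported in a thin annulus around $c$, of the form
$(u,\theta)\mapsto(u,\theta+\chi(u))$ in coordinates for which
$\sigma=du\wedge d\theta$. Then $\tau$ preserves $\sigma$ and $h$, and
fixes $\gamma$ pointwise.

The surface
$$
S=\{(x,r)\in\Sigma\times\bR \mid h(x)=r \bmod 1\}
$$
is an infinite cyclic covering of $\Sigma$, and is connected because $h$
has degree one on $\gamma$. The deck transformation $T(x,r)=(x,r+1)$
commutes with the lift $(x,r)\mapsto(\tau(x),r)$ of the twist, which we
again call $\tau$. Both preserve the lift of $\sigma$. Define
$$
X=(S\times S)/\bZ^{2} \ , \qquad
\text{where $\bZ^{2}$ is generated by $T\times\tau$ and $\tau\times T$.}
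$$
The two $r$-coordinates give a proper map $S\times S\to\bR^{2}$ under which
the generators become the unit translations. Hence the action is free,
properly discontinuous and cocompact, and $X$ is a closed four-manifold.

The pullbacks of $\sigma$ from the two factors are invariant and
satisfy~\eqref{eq:pair}, so they define a symplectic pair on $X$. The
leaves of its foliations $\FF$ and $\GG$ are the images of the surfaces
$\{p\}\times S$ and $S\times\{q\}$ respectively. Switching the factors
exchanges the two generators of $\bZ^{2}$, and so induces a diffeomorphism
of $X$ exchanging $\FF$ and $\GG$.

\begin{remark}
One can think of $X$ as the result of cutting $\Sigma\times\Sigma$ along
two hypersurfaces and regluing by Dehn twists. Such regluings are a
familiar description of Luttinger surgery~\cite{Lut} on product Lagrangian
tori, compare~\cite{ADK,LN}. We shall not need this description.
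\end{remark}

\section{Torus bundles over the torus}\label{s:torus}

We use two standard facts.
\begin{enumerate}
\item[(i)] The inclusion of the affine group $T^{2}\rtimes SL_{2}(\bZ)$ in
the group of orientation-preserving diffeomorphisms of $T^{2}$ is a
homotopy equivalence~\cite{EE}. Thus the structure group of an oriented
$T^{2}$-bundle reduces to the affine group.
\item[(ii)] Abelian subgroups of $PSL_{2}(\bZ)=\bZ/2*\bZ/3$ are cyclic.
This is a special case of the Kurosh subgroup theorem, see~\cite{Serre}.
\end{enumerate}
Their use to normalize a torus bundle, as in the first paragraph of the
proof below, is not new, compare~\cite{SF,KN}.

\begin{theorem}[\cite{BK}, Theorem~18]\label{t:torus}
If $M$ is the total space of an oriented $T^{2}$-bundle over $T^{2}$, then
there is an integral symplectic pair on $M$.
\end{theorem}

\begin{proof}
By~(i) we may take the bundle to be affine. By~(ii) the monodromy
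$\bZ^{2}\to PSL_{2}(\bZ)$ factors through $\bZ$, and so kills a primitive
element. Choose coordinates $(s,t)$ on the base $\bR^{2}/\bZ^{2}$ such that
the monodromy in the $t$-direction is $\epsilon I$, with $\epsilon=\pm 1$.
Then $M$ fibers over the $s$-circle with fiber
$$
N=(T^{2}\times\bR)/\langle b\rangle \ , \qquad b(z,t)=(\epsilon z,t+1) \ ,
$$
where $z=(x,y)\in T^{2}=\bR^{2}/\bZ^{2}$. It is the mapping torus of an
automorphism $\varphi$ of the affine bundle $N\to S^{1}$, that is
$$
\varphi(z,t)=(Az+f(t),t)
$$
with $A\in SL_{2}(\bZ)$ and $f\colon\bR\to\bR^{2}$ smooth. Such a map
commutes with $b$ exactly when $e=f(t+1)-\epsilon f(t)$ is a constant
vector in $\bZ^{2}$. The functions $f$ with a given $e$ form a convex set,
so after an isotopy of $\varphi$ we may use whichever one we like.

If $\epsilon=-1$, take $f=e/2$, and put $\Omega=dx\wedge dy$ and
$\beta=dt$. Both forms are invariant under $b$ and $\varphi$.

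If $\epsilon=1$, take $f(t)=te$. Then $N=\bR^{3}/\bZ^{3}$, and $\varphi$ is
the matrix
$$
\begin{pmatrix} A & e\\ 0 & 1\end{pmatrix}\in SL_{3}(\bZ) \ .
$$
The last row of $\varphi-I$ is zero, so $\varphi$ fixes a primitive vector
$\xi\in\bZ^{3}$, and hence also the form
$\Omega=i_{\xi}(dx\wedge dy\wedge dt)$. Let $\beta$ be a one-form with
constant integer coefficients such that $\beta(\xi)=1$.

For either sign, $\beta\wedge\Omega=dx\wedge dy\wedge dt$ and $[\beta]$ is
integral. Proposition~\ref{p:torus} gives a symplectic pair
$(\omega_{1},\omega_{2})$ on $M$ with $[\omega_{2}]$ integral.

The periods of $\omega_{1}$ can be read off by the usual straightening of
simplices. We have $M=\bR^{4}/\Gamma$, where $\Gamma$ is generated by the
integer translations of $z$ and by the maps $a$ and $b$. All of these are
affine and preserve the lattice $L=\frac{1}{2}\bZ^{4}$. As $\Gamma$ acts
freely, there is an equivariant map of sets $\nu\colon\bR^{4}\to L$.
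Replace each singular simplex in $\bR^{4}$, with vertices $v_{j}$, by the
affine simplex with vertices $\nu(v_{j})$. This is an equivariant chain
map, and the straight-line homotopy makes it equivariantly chain homotopic
to the identity. Every class in $H_{2}(M;\bZ)$ is therefore represented by
an integer combination of affine triangles with vertices in $L$. The
integral of $\omega_{1}$ over such a triangle is $\frac{1}{2}\Omega(v,w)$
with $v,w\in L$. This lies in $\frac{1}{8}\bZ$, because $\Omega$ has
constant integer coefficients. Thus $(8\omega_{1},\omega_{2})$ is an
integral symplectic pair.
\end{proof}

\begin{remark}
The sum $\omega_{1}+\omega_{2}$ is symplectic, so the proof also recovers
the existence of symplectic forms on these manifolds, due to
Geiges~\cite{Geiges}. If $\xi$ is tangent to the torus fibers, then the
fibers are Lagrangian for this form. This is how one construction can
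include the bundles with non-torsion Euler class, which by~\cite{Kahn} have
no symplectic form making the fibers symplectic.
\end{remark}

\begin{remark}
Integrality is what the Boothby--Wang construction of~\cite{BK} requires.
For an integral pair on $M$ there is a principal $T^{2}$-bundle over $M$
with connection forms $\alpha_{1}$, $\alpha_{2}$ such that $d\alpha_{i}$ is
the pullback of $\omega_{i}$. By~\eqref{eq:pair} we have
$(d\alpha_{i})^{2}=0$, and
$\alpha_{1}\wedge d\alpha_{1}\wedge\alpha_{2}\wedge d\alpha_{2}$ is a volume
form. Thus $(\alpha_{1},\alpha_{2})$ is a contact pair.
\end{remark}

\section{Riemannian and geodesible foliations}\label{s:metric}

Recall that a foliation is Riemannian if its normal bundle has a
holonomy-invariant metric, and geodesible if some Riemannian metric on the
ambient manifold makes all leaves totally geodesic. We return to the
notation of Subsection~\ref{ss:twist}. Both properties will be excluded by
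the following well known observation.

\begin{lemma}\label{l:twist}
A diffeomorphism $\psi$ of $\Sigma$ homotopic to $\tau^{\pm 1}$ preserves
no Riemannian metric.
\end{lemma}

\begin{proof}
As $c$ is non-separating, there are a closed curve $c'$ crossing it once
and a closed one-form $\lambda$ with $\int_{c}\lambda=1$. The curve
$\psi^{n}(c')$ is homologous to $c'\pm nc$, so the integrals of $\lambda$
over these curves are unbounded. If $\psi$ were an isometry, the curves
would all have the same length, and the integrals would be bounded.
\end{proof}

\begin{theorem}[\cite{BK}, Theorem~17]\label{t:metric}
There is a closed four-manifold with a symplectic pair such that neither of
its foliations is Riemannian, and neither is geodesible. The pair on $X$
constructed in Subsection~\ref{ss:twist} is an example.
\end{theorem}

\begin{proof}
By the symmetry of $X$ it is enough to consider $\FF$.

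Suppose that $\FF$ is Riemannian, and lift the transverse metric to
$S\times S$. It is constant along the connected leaves $\{p\}\times S$, and
so comes from a metric on the first factor. Invariance under $\bZ^{2}$ says
that this metric is preserved by $T$ and by $\tau$. It therefore descends
to a $\tau$-invariant metric on $\Sigma=S/\langle T\rangle$, contradicting
Lemma~\ref{l:twist}.

Suppose next that a metric $g$ on $X$ makes $\FF$ totally geodesic. The
preimage of $\gamma$ in $S$ is a line $\ell$, translated by $T$ and fixed
pointwise by $\tau$. Dividing $\ell\times S$ first by $\tau\times T$, we see
that the hypersurface
$$
W=(\ell\times S)/\bZ^{2}=(\ell\times\Sigma)/\langle T\times\tau\rangle
\ \subset\ X
$$
is the mapping torus of $\tau$. Its fibers are leaves of $\FF$. They are
totally geodesic in $X$, hence also in $W$ with the induced metric. Let $Y$
be the vector field on $W$ which is orthogonal to the fibers and projects
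to the standard vector field on the circle
$\ell/\langle T\rangle\cong\bR/\bZ$. Its flow permutes the fibers. For
vector fields $U$ and $V$ tangent to the fibers we have
$$
(L_{Y}g)(U,V)=g(\nabla_{U}Y,V)+g(U,\nabla_{V}Y)
=-g(Y,\nabla_{U}V+\nabla_{V}U)=0 \ ,
$$
so the flow maps fibers to fibers isometrically. Its time-one map is thus
an isometry of a fiber. But this map represents the monodromy of $W$, and
so is isotopic to $\tau^{\pm 1}$. This again contradicts
Lemma~\ref{l:twist}.
\end{proof}

\begin{remark}
The fact that orthogonal transport between totally geodesic fibers is
isometric is classical, see Hermann~\cite{Hermann} and, for foliations,
Johnson and Whitt~\cite{JW}. We apply it only inside a hypersurface made up
of compact leaves. For this reason we never need to know whether the
orthogonal complement of $\FF$ in $X$ is integrable, which is the point at
which~\cite{BK} has to invoke~\cite{CG}.
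\end{remark}

\end{document}
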